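# Degrees of unitary cohomology for groups acting on buildings

Claude

*Autonomous unpublished manuscript*

## Introduction

Let us say that a locally compact group $G$ *vanishes in degree* $k$ if $H^k_{ct}(G,\rho)=0$ for every unitary representation $\rho$. For second countable $G$ and $k=1$ this is Kazhdan's property (T).

Dymara and Januszkiewicz [7] applied Garland's method [10] to unimodular groups acting cocompactly on an $n$-dimensional hyperbolic building whose chambers are compact simplices. They obtained vanishing in degrees $1,\dots,n-1$ for large thickness. Later work [8], [13], [12], [15] admitted other types of buildings and replaced "large" by the positive definiteness of a cosine matrix; see also [14]. Recently Caprace, Loué and Thom [2] showed that for many buildings, including those of [7], this condition is also necessary for a chamber transitive group to be Kazhdan.

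We ask when vanishing holds in one given degree, for a building of any type.

Let $(W,S)$ be a Coxeter system with $S$ finite and labels $m_{st}$. Let $X$ be a building of this type in which every $s$-panel has $q_s+1$ chambers, $2\le q_s<\infty$. Its *cosine matrix* $C$ has entries $1$ on the diagonal and $-\gamma_{st}$ off it, where
$$\gamma_{st}=\sqrt{\frac{q_s+q_t+2\sqrt{q_sq_t}\cos(2\pi/m_{st})}{(q_s+1)(q_t+1)}}\qquad(3\le m_{st}<\infty),$$
$\gamma_{st}=0$ for $m_{st}=2$, and $\gamma_{st}=1$ for $m_{st}=\infty$. A set $J\subset S$ is *positive* if the submatrix $C_J$ is positive definite.

The *nerve* $L$ is the simplicial complex of spherical subsets of $S$, and $L_T$ is its full subcomplex on $T\subset S$. Fix $k\ge1$ and let $Z(T)$ be the space of reduced complex $(k-1)$-cycles of $L_T$. A set $J\subset S$ is *$k$-essential* if the complex
$$0\to Z(\emptyset)\to\bigoplus_{T\subset J,\,|T|=1}Z(T)\to\bigoplus_{T\subset J,\,|T|=2}Z(T)\to\dots\to Z(J)\to0,$$
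whose maps are alternating sums of inclusions, is not exact. This notion depends on the nerve alone.

Finally, let $\overline W$ be the Coxeter group obtained by changing every label $\infty$ to $2$. Write $q_w=q_{s_1}\cdots q_{s_l}$ for a reduced word $w=s_1\cdots s_l$. Call $X$ *summable* if $\sum_{w\in\overline W}1/q_w<\infty$.

**Theorem 1.** *Let $G$ be a closed unimodular group of automorphisms of $X$ with finitely many orbits of chambers, and let $k\ge1$. Suppose that*

*(a) $\widetilde H_{k-1}(L_T;\mathbf C)=0$ for every $T\subset S$, and*

*(b) every $k$-essential subset of $S$ is positive.*

*Then $G$ vanishes in degree $k$. Conversely, if $X$ is summable and $G$ vanishes in degree $k$, then (a) and (b) hold.*

For the buildings of [7] this settles every degree at every thickness.

**Theorem 2.** *Let $X$ be an $n$-dimensional building of thickness $q+1\ge3$, modelled on the reflection group of a compact hyperbolic simplex, and let $G$ be as above. Let $\lambda$ be the largest eigenvalue of the matrix with zero diagonal and off-diagonal entries $2\cos(\pi/m_{st})$. For each $k$ with $1\le k\le n-1$, the group $G$ vanishes in degree $k$ if and only if*
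$$\sqrt q+1/\sqrt q>\lambda .$$
*For the cyclic diagrams $(4,3,3,3)$, $(4,3,4,3)$, $(4,3,3,3,3)$ this means $q\ge3$, $q\ge4$, $q\ge3$ respectively.*

We add a few remarks.

1. If all subsets of size $k+1\le|S|$ are spherical, then (a) holds and (b) says that $C$ is positive definite (Lemma 7.1). Vanishing in this case is due to Grinbaum-Reizis and Oppenheim [12] for chamber transitive groups, and the case $k=1$ of Theorem 2 is essentially in [2] and [15]. Our contribution concerns $k\ge2$. In particular, for summable buildings, vanishing in any one degree of this range forces property (T) and vanishing in the whole range.

2. In general only certain submatrices of $C$ matter, and $G$ need not be Kazhdan. In §7 we give a 2-spherical Kac–Moody group which vanishes in degree 3 but not in degrees 1, 2 and 4.

3. Summability holds if all $q_s\ge|S|$, since at most $|S|(|S|-1)^{l-1}$ elements have length $l$. It holds at every thickness for right-angled buildings and for those of Theorem 2. We do not know whether the converse part of Theorem 1 remains true without it.

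The proof has three ingredients. A representation of $G$ gives an arrangement of subspaces, whose cohomology we express as an Ext group; with the decomposition theorem of [12] this yields vanishing. Next, the method of [2] turns modules over the Hecke algebra into representations of $G$. The main step is to find certain explicit finite dimensional arrangements as retracts of unitary modules. These detect every failure of (a) or (b).

## §1 Generalities about Hecke modules

By restriction and Shapiro's lemma, vanishing in degree $k$ is unaffected by passage to an open subgroup of finite index. So we assume that $G$ preserves types. We write $\delta$ for the Weyl distance, and recall that $q_s=q_t$ when $s,t$ are conjugate.

The Hecke algebra $\mathcal H$ has a basis $h_w$, $w\in W$, with $h_vh_w=h_{vw}$ when lengths add, $(h_s-q_s)(h_s+1)=0$, and $h_w^*=h_{w^{-1}}$. The elements $h_s$, $s\in J$, generate a subalgebra $\mathcal H_J$. Put $p_s=(1+h_s)/(1+q_s)$. A *unitary module* is a Hilbert space $V$ with an action of $\mathcal H$ in which each $p_s$ is an orthogonal projection. We denote its image by $V^s$.

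An *arrangement* is a vector space with a family of subspaces indexed by $S$. A morphism is a linear map carrying each subspace into the corresponding one. Thus a unitary module gives an arrangement $(V;V^s)$.

For a unitary representation $\rho$, let $V(\rho)$ be the space of equivariant maps from the set of chambers to the space of $\rho$. Put
$$(h_wf)(c)=\sum_{\delta(c,d)=w}f(d),\qquad \|f\|^2=\sum_{c\bmod G}\frac{\|f(c)\|^2}{|G_c|},$$
where $|\cdot|$ is Haar measure.

**Lemma 1.1.** *$V(\rho)$ is a unitary module.*

Proof: The relations of $\mathcal H$ follow from the building axioms, and $p_s$ is averaging over $s$-panels. By unimodularity $|G_c|$ is constant on orbits. Grouping chambers by their $s$-panels $P$, as in [7], gives $\|f\|^2=\sum_{P\bmod G}|G_P|^{-1}\sum_{c\in P}\|f(c)\|^2$. Hence $p_s$ is an orthogonal projection. ∎

The same applies to the stabilizer $G_Y$ of a residue $Y$, acting on $Y$. Indeed $G_Y$ is open, hence unimodular, and it has finitely many orbits on $Y$.

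If $C_J$ is positive definite, it stays so when the $\gamma_{st}$ are replaced by smaller nonnegative numbers: compare the values of the forms at $(x_s)$ and $(|x_s|)$.

**Lemma 1.2.** *Spherical sets are positive.*

Proof: It suffices to check that $\gamma_{st}\le\cos(\pi/m_{st})$. For $m_{st}=3$ we have $\gamma_{st}=\sqrt{q_s}/(q_s+1)\le1/2$. For $m_{st}\ge4$ use $(q_s+1)(q_t+1)\ge2(q_s+q_t)\ge4\sqrt{q_sq_t}$. ∎

**Lemma 1.3.** *If $V$ is a unitary module and $J$ is positive, there is a direct sum decomposition $V=\bigoplus_{T\subset J}V_T$ with $V^s=\bigoplus_{T\not\ni s}V_T$ for all $s\in J$.*

Proof: The Decomposition Theorem of [12, §2] gives this conclusion for any finite family of closed subspaces such that the matrix with diagonal entries $1$ and other entries $-\cos\angle(V^s,V^t)$ is positive definite. The angle is measured in the orthogonal complement of $V^s\cap V^t$.

Under $\mathcal H_{\{s,t\}}$, the space $V$ is an orthogonal sum of irreducible modules of dimension one or two. In the latter, $p_s$ and $p_t$ have rank one and $\operatorname{tr}(h_sh_t)=2\sqrt{q_sq_t}\cos(2\pi j/m_{st})$ with $1\le j<m_{st}/2$ [11, §8.3]. Thus $\operatorname{tr}(p_sp_t)\le\gamma_{st}^2$, and so $\cos\angle(V^s,V^t)\le\gamma_{st}$. ∎

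## §2 Diagrams

A *diagram* is a covariant functor from the poset of subsets of $S$ to complex vector spaces. These are the squarefree modules of [16]. They are modules over a finite dimensional algebra of finite global dimension. The indecomposable projective and injective diagrams are $P_I$ and $Q_T$, where
$$P_I(T)=Q_T(I)=\mathbf C\ \text{ if } I\subset T,\qquad P_I(T)=Q_T(I)=0\ \text{ otherwise}.$$
We have $\operatorname{Hom}(P_I,N)=N(I)$. Let $D_I$ be the simple diagram supported at $I$.

Put $K_j=\bigoplus_{I\in L,\,|I|=j}P_I$, including $I=\emptyset$ for $j=0$. With the simplicial boundary, $K_\bullet(T)$ is the augmented chain complex of $L_T$, shifted by one. Define
$$H^j(N)=H^j(\operatorname{Hom}(K_\bullet,N)).$$
To an arrangement $V$ we attach the diagram $I\mapsto V/\sum_{s\in I}V^s$, and write $H^j(V)$ for its cohomology. This is functorial in $V$.

**Proposition 2.1.** $H^j_{ct}(G,\rho)\cong H^j(V(\rho))$.

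Proof: The Davis complex of $X$, whose simplices are flags of spherical residues, is locally finite and contractible [4, Ch. 18]. By [1, X.1.12] its equivariant cochains compute $H^*_{ct}(G,\rho)$. In degree $a$ they form the space $\bigoplus V^{I_0}$. Here the sum is over flags $I_0\subsetneq\dots\subsetneq I_a$ in $L$, $V=V(\rho)$, and $V^{I_0}=\bigcap_{s\in I_0}V^s$.

Let $N$ be the diagram of $V$. Form the double complex whose $(a,b)$ term is the sum of the spaces $N(I)$ over all $I\subset I_0\subsetneq\dots\subsetneq I_a$ in $L$ with $|I|=b$.

Fix a flag. By Lemmas 1.2 and 1.3, on subsets of $I_0$ we have $N=\bigoplus_TQ_T\otimes V_T$. The summand $Q_T$ contributes the augmented cochain complex of the simplex $T$, which is exact unless $T=\emptyset$. So cohomology in the direction $b$ leaves exactly the equivariant cochains.

Now fix $I$. The flags above $I$ form a cone, so cohomology in the direction $a$ leaves exactly $\operatorname{Hom}(K_\bullet,N)$. ∎

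The diagram $Z$ of the Introduction is the kernel of $K_k\to K_{k-1}$. Let $M$ be the cokernel. Condition (a) says that $K_{k+1}\to K_k\to K_{k-1}\to M\to0$ is exact. Hence it implies
$$H^k(N)=\operatorname{Ext}^1(M,N)\quad\text{for every diagram }N.\tag{1}$$

**Lemma 2.2.** *A set $J$ is $k$-essential if and only if $P_J$ occurs in the minimal projective resolution of $Z$. In that case $\operatorname{Ext}^*(M,D_J)\ne0$.*

Proof: The complex $\bigoplus_{T\subset J}N(T)$ is an exact functor of $N$. For $N=P_I$ it is exact unless $I=J$, when it is a single copy of $\mathbf C$. Apply this functor to the minimal resolution of $Z$. By minimality the maps between copies of $P_J$ are zero. So the total homology of $\bigoplus_{T\subset J}Z(T)$ has dimension equal to the number of these copies. This number is also $\dim\operatorname{Ext}^*(Z,D_J)$.

Suppose $P_J$ occurs. Then $Z(J)\ne0$, so $|J|>k$. Thus $\operatorname{Hom}(K_j,D_J)=0$ for $j\le k$, and $\operatorname{Ext}^{i+2}(M,D_J)=\operatorname{Ext}^i(Z,D_J)$ for all $i\geq0$. ∎

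## §3 Vanishing

Call a diagram *good* if, for every positive $J$, its restriction to the subsets of $J$ is injective. Equivalently, this restriction is a direct sum of copies of the $Q_T$, $T\subset J$. Diagrams of unitary modules are good by Lemma 1.3. So Proposition 2.1 reduces the first half of Theorem 1 to the following statement.

**Theorem 3.1.** *If (a) and (b) hold, then $H^k(N)=0$ for every good diagram $N$.*

Proof: Consider the injective diagram $\widetilde N=\bigoplus_{T\subset S}Q_T\otimes\operatorname{Hom}(Q_T,N)$. Let $N'$ be the kernel of the evaluation map $\widetilde N\to N$.

A morphism $Q_T\to N$ is the same as a vector of $N(\emptyset)$ whose image in $N(\{s\})$ is zero for all $s\notin T$. Hence a morphism $Q_T\to N$ defined only on subsets of $J\supset T$ extends to a morphism $Q_{T\cup(S\setminus J)}\to N$ defined everywhere. It follows that $\widetilde N\to N$ is a split surjection on the subsets of each positive $J$. In particular $N'$ is good.

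Let $\mathcal F$ be the projective resolution of $M$ consisting of $K_{k-1}$, $K_k$ and the minimal resolution of $Z$. By (b) and Lemmas 1.2 and 2.2, it involves only diagrams $P_J$ with $J$ positive. Therefore
$$0\to\operatorname{Hom}(\mathcal F,N')\to\operatorname{Hom}(\mathcal F,\widetilde N)\to\operatorname{Hom}(\mathcal F,N)\to0$$
is exact, and $\operatorname{Ext}^i(M,N)\cong\operatorname{Ext}^{i+1}(M,N')$ for $i\ge1$. Repeat the argument with $N'$, and so on. As $\mathcal F$ is finite, we get $\operatorname{Ext}^1(M,N)=0$. Now apply (1). ∎

## §4 Caprace–Loué–Thom Lemma

The results of this section are due to Caprace, Loué and Thom [2], who state them under transitivity assumptions. We need them without those assumptions, so we include proofs. We use the following result of [2, §2.3], valid in every locally finite building.

*There is a sequence of spherical residues $R_0,R_1,\dots$ covering all chambers, such that the projection to $R_{i+1}$ of any chamber of $Y_i=R_0\cup\dots\cup R_i$ belongs to $Y_i$.*

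When all labels are finite, the *reflection module* is the real space with basis $\alpha_s$, $s\in S$, and Gram matrix $C$, with $p_sy=y-\langle y,\alpha_s\rangle\alpha_s$. To check the braid relation for $s,t$, split off the Euclidean plane spanned by $\alpha_s,\alpha_t$. On its orthogonal complement $p_s=p_t=1$. On the plane we have commuting projections if $m_{st}=2$, and otherwise the module with $j=1$ from the proof of Lemma 1.3.

Let $E$ be either a unitary module or a *Lorentzian* reflection module, that is, one of signature $(|S|-1,1)$. Put $a_w=h_w/q_w$. For a set $Y$ of chambers, let $\mathcal E(Y)$ be the space of finitely supported functions $Y\to E$. Write $[c,x]$ for the function with value $x$ at $c$ and zero elsewhere. Define an $\operatorname{Aut}$-invariant Hermitian form, where automorphisms preserve types, by
$$\langle[c,x],[d,y]\rangle=\langle x,a_{\delta(c,d)}y\rangle .$$

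**Lemma 4.1.** *The form on $\mathcal E(X)$ is positive semidefinite in the unitary case, and has negative index one in the Lorentzian case.*

Proof: First let $R$ be a spherical residue of type $I$. Give $\mathcal H_I$ the inner product $\tau(y^*x)$, where the trace $\tau$ is the coefficient of $h_1$. For this module, $\langle[c,x],[d,y]\rangle$ is the coefficient of $h_{\delta(c,d)}$ in $xy^*$. That equals $\langle y^*1_d,x^*1_c\rangle_{\ell^2(R)}$, so the form is semidefinite. Every irreducible unitary $\mathcal H_I$-module embeds isometrically in $\mathcal H_I$. Hence $\mathcal E(R)$ is semidefinite for unitary $E$.

A Lorentzian $E$ is the orthogonal sum of the positive definite span of the $\alpha_s$, $s\in I$, and a Lorentzian space on which $a_w=1$ for $w\in W_I$. The second summand contributes the form $\langle\sum x_c,\sum x_c\rangle$. So $\mathcal E(R)$ has index one.

Now induct along the sequence $Y_i$. If $d\in Y_i$ has projection $e$ to $R_{i+1}$, the gate property shows that $[d,y]-[e,a_{\delta(e,d)}y]$ is orthogonal to $\mathcal E(R_{i+1})$. Since $e\in Y_i$, we get
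$$\mathcal E(Y_{i+1})=\bigl(\mathcal E(Y_i)\cap\mathcal E(R_{i+1})^\perp\bigr)+\mathcal E(R_{i+1}).$$
The first summand is semidefinite. In the Lorentzian case this is because it is orthogonal to a negative vector $[e,x]$ of the index one space $\mathcal E(Y_i)$. So $\mathcal E(Y_{i+1})$ has the same negative index as $\mathcal E(R_{i+1})$. ∎

**Corollary 4.2.** *Every unitary module $E$ is a direct summand of some $V(\rho)$.*

Proof: Divide $\mathcal E(X)$ by its radical and complete. The formula $\rho(g)[c,x]=[gc,x]$ defines a unitary representation, continuous since stabilizers are open. For any chambers $e,c$ we have
$$\sum_{\delta(c,d)=s}a_{\delta(e,d)}=a_{\delta(e,c)}h_s .$$
Indeed, with $w=\delta(e,c)$, both sides equal $q_sa_{ws}$ if $ws$ is longer than $w$, and $a_{ws}+(q_s-1)a_w$ otherwise. Thus $x\mapsto(c\mapsto[c,x])$ is a module map $E\to V(\rho)$. It is a nonzero multiple of an isometry, so its image is a direct summand. ∎

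## §5 Test arrangements

In this section $X$ is summable. We work with $\overline W$ and its Hecke algebra, which is a quotient of $\mathcal H$. A finite dimensional arrangement indexed by $S_0\subset S$ is *realizable* if it is a retract, by continuous morphisms, of a unitary module over the Hecke algebra of $\overline W_{S_0}$.

For $T\subset S$, let $\mathbf C(T)$ be the line $\mathbf C$ with the subspace $0$ for $s\in T$ and the subspace $\mathbf C$ for $s\notin T$.

Let $J$ be a minimal nonpositive set, with $|J|=n+1\ge3$. Its labels are finite, so $\overline W_J=W_J$. This group is irreducible by minimality and infinite by Lemma 1.2. Put
$$\Pi=\Bigl\{x\in\mathbf C^J:\sum x_s=0\Bigr\},\qquad\Pi_s=\{x\in\Pi:x_s=0\}.$$
For $T\subset S\setminus J$, let $\Lambda^j(J,T)$ be the space $\Lambda^j\Pi$ with the subspace $\Lambda^j\Pi_s$ for $s\in J$, the subspace $0$ for $s\in T$, and the whole space for all other $s$.

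**Theorem 5.1.** *The arrangements $\mathbf C(T)$ and $\Lambda^j(J,T)$, $1\le j\le n-1$, indexed by $S$, are realizable.*

We first treat the index set $J$, and then enlarge it.

**Lemma 5.2.** *For $1\le j\le n-1$ the arrangement $\Lambda^j(J,\emptyset)$, indexed by $J$, is realizable.*

Proof: Let $E$ be the reflection module of $\mathcal H_J$. All proper subsets of $J$ are positive. So $E$ is either semidefinite with a one dimensional radical, or Lorentzian.

*The semidefinite case.* The radical is spanned by a vector $\sum b_s\alpha_s$ with all $b_s\ne0$. The map $y\mapsto(b_s\langle y,\alpha_s\rangle)_s$ identifies the complexified quotient $E'$ with $\Pi$, and $\alpha_s^\perp$ with $\Pi_s$. Let $p_s$ act on $\Lambda^jE'$ as the orthogonal projection onto $\Lambda^j(\alpha_s^\perp)$. This is the exterior power of [3]. To check the braid relation, let $P$ be the plane of $\alpha_s,\alpha_t$, and write $\Lambda^jE'=\bigoplus_a\Lambda^aP\otimes\Lambda^{j-a}P^\perp$. Both projections equal $1$ for $a=0$, act as on $P$ for $a=1$, and vanish for $a=2$. So our arrangement is itself a unitary module.

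*The Lorentzian case, step 1: a map to Hilbert space.* Take a residue $Y$ of type $J$. Apply Lemma 4.1 to the building $Y$, and let $\mathcal E$ be the quotient of $\mathcal E(Y)$ by its radical. Fix $c_0\in Y$, identify $E$ with $[c_0,E]$, and choose $o\in E$ with $\langle o,o\rangle=-1$. The form is positive definite on $o^\perp\subset\mathcal E$.

Let $\omega_s$ be the basis of $E$ dual to $\alpha_s$. Then $\langle\omega_s,\omega_s\rangle=\det C_{J\setminus s}/\det C_J<0$. Write
$$v_s(c)=[c,\omega_s]=\mu_s(c)\,(o+y_s(c)),\qquad y_s(c)\perp o .$$
We have $\|y_s(c)\|<1$ and $\mu_s(c)^2\ge-\langle\omega_s,\omega_s\rangle>0$.

Suppose $\delta(c,d)=t$. If $t\ne s$, then $a_t\omega_s=\omega_s$, which gives $v_s(c)=v_s(d)$. If $t=s$, then $\langle v_s(c),v_s(d)\rangle=\langle\omega_s,\omega_s\rangle-1-1/q_s<0$. Consequently the sign of $\mu_s(c)$ is independent of $c$.

We use the classical Hilbert space embedding associated with the kernel $\log\cosh d$ on hyperbolic space [9]. Put
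$$f_s(c)=\bigoplus_{m\ge1}\frac{y_s(c)^{\otimes m}}{\sqrt m}.$$
For $v=v_s(c)$ and $v'=v_t(d)$, the logarithmic series gives
$$\|f_s(c)-f_t(d)\|^2=\log\frac{\langle v,v'\rangle^2}{\langle v,v\rangle\langle v',v'\rangle}.$$
These distances are $G_Y$-invariant. Hence $G_Y$ acts unitarily and continuously on the complexified closed span $\mathcal K$ of the differences $f_s(c)-f_t(d)$.

Let $V_j$ be the unitary $\mathcal H_J$-module of $G_Y$-equivariant maps $Y\to\Lambda^j\mathcal K$. Define $\beta_c:\Pi\to\mathcal K$ by $\beta_c(x)=\sum x_sf_s(c)$, and put
$$i_j:\Lambda^j\Pi\to V_j,\qquad i_j(\eta)(c)=(\Lambda^j\beta_c)\eta .$$
The restriction of $\beta_c$ to $\Pi_s$ depends only on the $s$-panel of $c$. So $i_j$ is a morphism of arrangements.

*Step 2: the top exterior power.* Fix $0\ne\nu\in\Lambda^n\Pi$ and put $\phi=i_n(\nu)$. Let $\zeta$ be the orthogonal projection of $\phi$ onto $\bigcap_{s\in J}\ker p_s$. We claim that $\zeta\ne0$.

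Let $\kappa$ be the bounded linear map which takes the component $m=1$ and projects it onto the $n$-dimensional space $E\cap o^\perp$. Regard $\psi(c)=(\Lambda^n\kappa)\phi(c)$ as a scalar function on $Y$. For $w=\delta(c_0,c)$, the orthogonal projection of $v_s(c)$ to $E$ is $a_w\omega_s$. Hence
$$a_w\omega_s=\mu_s(c)\,(o+\kappa f_s(c)).$$
Taking the exterior product over $s\in J$ shows that, up to a nonzero constant factor,
$$\psi(c)=\frac{\sigma(c)}{\prod_s\mu_s(c)},\qquad\text{where}\quad\sigma(c)=\det a_w=\frac{(-1)^{\ell(w)}}{q_w}.$$

The function $\sigma$ is the usual Steinberg function: its sum over every panel is zero. There are $q_w$ chambers at distance $w$ from $c_0$, so summability gives $\sigma\in\ell^2(Y)$. The denominator $\prod_s\mu_s(c)$ has constant sign and is bounded away from zero. Therefore $\psi\in\ell^2(Y)$ and $\langle\psi,\sigma\rangle\ne0$.

Put $\Theta=1-\frac1{n+1}\sum_{s\in J}p_s$. In any unitary module, $\Theta^m$ converges strongly to the projection onto $\bigcap\ker p_s$. So $\Theta^m\psi$ has a nonzero limit in $\ell^2(Y)$, and $\Theta^m\phi\to\zeta$ in $V_n$. Both limits are also pointwise limits. Since $\Theta^m\psi=\Lambda^n\kappa\circ\Theta^m\phi$, the claim follows.

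*Step 3: the retraction.* Define a continuous map $r_j:V_j\to\Lambda^j\Pi$ by
$$r_j(F)\wedge\eta=\frac{\langle F\wedge i_{n-j}(\eta),\zeta\rangle}{\|\zeta\|^2}\,\nu\qquad(\eta\in\Lambda^{n-j}\Pi),$$
where functions are multiplied pointwise. As $\langle\phi,\zeta\rangle=\|\zeta\|^2$, we have $r_ji_j=\mathrm{id}$.

Let $F\in V_j^s$ and $\eta\in\Lambda^{n-j}\Pi_s$. Then $F\wedge i_{n-j}(\eta)$ is constant on $s$-panels, hence orthogonal to $\zeta$. Thus $r_j(F)\wedge\Lambda^{n-j}\Pi_s=0$. As $\Pi_s$ is a hyperplane, this means $r_j(F)\in\Lambda^j\Pi_s$. So $r_j$ is a morphism. ∎

To enlarge the index set we induce with the parameters $1/q_s$. The symmetry $q\leftrightarrow1/q$ is familiar from weighted $L^2$-cohomology [5].

**Lemma 5.3.** *Let $S_0=J\cup T\subset S_1\subset S$. If $\Lambda^j(J,T)$ is realizable when indexed by $S_0$, it is realizable when indexed by $S_1$. The same holds for $\mathbf C(T)$, with $S_0=T$.*

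Proof: Let $V_0$ be a realizing module, with inclusion $i_0$ and retraction $r_0$. Let $\mathcal X$ be the set of shortest representatives of the cosets in $\overline W_{S_1}/\overline W_{S_0}$. For $x\in\mathcal X$ and $s\in S_1$, either $sx\in\mathcal X$, or $sx=xt$ with $t\in S_0$.

The elements $h'_s=h_s^{-1}$ satisfy the Hecke relations with parameters $1/q_s$, and give a basis $h'_w$. The module induced from $V_0$ is $\bigoplus_{x\in\mathcal X}h'_x\otimes V_0$. If $sx\in\mathcal X$ is longer than $x$, then
$$h'_sh'_x=h'_{sx},\qquad h'_sh'_{sx}=q_s^{-1}h'_x+(q_s^{-1}-1)h'_{sx}.$$
If $sx=xt$, then $h'_sh'_x=h'_xh'_t$. These formulas show that the completion
$$V=\Bigl\{F:\mathcal X\to V_0\ :\ \sum_x\|F(x)\|^2/q_x<\infty\Bigr\}$$
is a unitary module. They also show that $F\in V^s$ if and only if
$$F(sx)=F(x)\ \text{ whenever } sx\in\mathcal X,\qquad F(x)\in V_0^t\ \text{ whenever } sx=xt,\ t\in S_0.\tag{2}$$
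In particular $r(F)=r_0(F(1))$ is a continuous morphism.

We now construct a section of $r$. By Deodhar's description of conjugate parabolic subgroups [6], the infinite irreducible group $\overline W_J$ can be conjugated into $\overline W_I$ only if $J\subset I$. So, after ordering $J$, we can define maps $\theta_x:J\to J$ by
$$\theta_x(s)=\text{the first }t\in J\text{ such that }xtx^{-1}\notin\overline W_{S_1\setminus s}.$$
Note that $\theta_1=\mathrm{id}$, and that $\theta_{ux}(s)=\theta_x(s)$ for $u\in S_1\setminus s$. Each $\theta_x$ acts linearly on $\mathbf C^J$ through the standard basis, and hence on $\Lambda^j\Pi$. Put $U=S_1\setminus S_0$ and
$$i(\eta)(x)=\begin{cases}i_0(\theta_x\eta)&\text{if }x\in\mathcal X\cap\overline W_{J\cup U},\\0&\text{otherwise.}\end{cases}$$
This function is bounded, so it belongs to $V$ by summability. Clearly $ri=\mathrm{id}$.

It remains to check (2) for $u\in J\cup U$ and $\eta\in\Lambda^j\Pi_u$, where we set $\Pi_u=\Pi$ for $u\in U$. Multiplication by $u$ preserves $\overline W_{J\cup U}$, so we may assume that $x$ lies in this group. The maps $\theta_{ux}$ and $\theta_x$ agree on $J\setminus u$, which gives the first condition. Suppose $ux=xt$ with $t\in S_0$. Then $t\in S_0\cap\overline W_{J\cup U}=J$, and $xtx^{-1}=u$ shows that $t\notin\theta_x(J\setminus u)$. Hence $\theta_x\eta\in\Lambda^j\Pi_t$, which gives the second condition.

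For $\mathbf C(T)$, let $i(1)$ equal $i_0(1)$ on $\overline W_U\subset\mathcal X$ and zero elsewhere. Then (2) holds for all $u\in U$. ∎

*Proof of Theorem 5.1.* Indexed by $T$, the arrangement $\mathbf C(T)$ is the unitary module with all $p_s=0$. So Lemma 5.3 applies to it.

For the other arrangements we use duality, which replaces each subspace by its orthogonal complement and each morphism by its adjoint. The dual of a unitary module is a unitary module, because $p_s\mapsto1-p_s$ is the Iwahori–Matsumoto automorphism $h_s\mapsto-q_sh_s^{-1}$. Thus duality preserves realizability.

By Lemmas 5.2 and 5.3, the arrangement $\Lambda^{n-j}(J,\emptyset)$ indexed by $J\cup T$ is realizable. The Hodge star identifies its dual with $\Lambda^j(J,T)$ indexed by $J\cup T$. A second application of Lemma 5.3 enlarges the index set to $S$. ∎

## §6 Necessity

We now prove the second half of Theorem 1. Suppose that $X$ is summable and $G$ vanishes in degree $k$. By Proposition 2.1 and Corollary 4.2, $H^k$ is zero on all unitary modules. Hence it is zero on the arrangements of Theorem 5.1.

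The diagram of $\mathbf C(T)$ is $Q_T$, and $H^k(Q_T)=\widetilde H^{k-1}(L_T;\mathbf C)$. This proves (a), so (1) holds.

Let $J$ be any minimal nonpositive set, with $|J|=n+1\ge2$, and let $T\subset S\setminus J$. Put
$$\Omega_a=\bigoplus_{A\subset J,\ |A|=a}Q_{A\cup T}.$$
The simplicial boundary, combined with the natural surjections between the diagrams $Q$, gives a sequence
$$0\to B_T\to\Omega_{n+1}\to\Omega_n\to\dots\to\Omega_0\to0,\tag{3}$$
where $B_T(I)=\mathbf C$ for $J\subset I\subset J\cup T$, and $B_T(I)=0$ otherwise. This sequence is exact. Indeed, at $I\not\subset J\cup T$ all terms vanish. At any other $I$, the complex $\Omega_\bullet(I)$ is spanned by the sets $A$ between $I\cap J$ and $J$. It is exact unless $J\subset I$, when it is a single line.

For $1\le j\le n-1$, let $N_j$ be the cokernel of $\Omega_{j+2}\to\Omega_{j+1}$. The boundary map identifies $N_j(\emptyset)=\Lambda^{j+1}\mathbf C^J/\partial\Lambda^{j+2}\mathbf C^J$ with $\Lambda^j\Pi$. It carries the span of the sets $A$ not containing $s$ onto $\Lambda^j\Pi_s$. For $I\subset J\cup T$, the space $N_j(I)$ is the quotient by these spans for $s\in I\cap J$, and for other $I$ it is zero. So $N_j$ is the diagram of $\Lambda^j(J,T)$.

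Since (3) is an injective resolution, for $3\le i\le n+1$ we obtain
$$\operatorname{Ext}^i(M,B_T)=\operatorname{Ext}^1(M,N_{n+2-i})=H^k(\Lambda^{n+2-i}(J,T))=0 .$$
For $i>n+1$ this group vanishes by the length of (3). For $i\le2$ it vanishes as well: $M$ has a projective resolution beginning with $K_{k-1},K_k,K_{k+1}$, and $B_T$ is zero on spherical sets. Thus $\operatorname{Ext}^*(M,B_T)=0$ for every $T$.

The composition factors of $B_T$ are the diagrams $D_{J\cup T'}$, $T'\subset T$, each occurring once. Induction on $|T|$ gives $\operatorname{Ext}^*(M,D_{J\cup T})=0$. By Lemma 2.2, no set containing $J$ is $k$-essential. Every nonpositive set contains a minimal one, so (b) holds. ∎

## §7 Hyperbolic buildings and an example

**Lemma 7.1.** *If all subsets of size $k+1\le|S|$ are spherical, then (a) holds and $S$ is $k$-essential.*

Proof: The complexes $L_T$ have the $k$-skeleta of full simplices, which gives (a). The diagrams $\bigoplus_{I\subset S,\,|I|=j}P_I$, for $k+1\le j\le|S|$, form the minimal projective resolution of $Z$. It contains $P_S$. ∎

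*Proof of Theorem 2.* All proper subsets of $S$ are spherical, and $\gamma_{st}=2\cos(\pi/m_{st})\sqrt q/(q+1)$. By Lemma 7.1, conditions (a) and (b) together amount to $\sqrt q+1/\sqrt q>\lambda$. It remains to check summability.

We use Steinberg's formula for the growth series [4, Ch. 17]:
$$\frac1{W(1/t)}=\sum_{I\in L}\frac{(-1)^{|I|}}{W_I(t)}.$$
It suffices to show that the right side is positive for $t\ge2$. For then the rational function $W(z)$ has no pole in $(0,1/2]$, and its series converges at $1/2$ by Pringsheim's theorem.

For triangles the right side exceeds $1-3/(1+t)\ge0$. In higher dimensions the Feit–Higman theorem excludes the label 5, and Lannér's list of compact hyperbolic simplices leaves the three cyclic diagrams of the theorem. Multiply the right side by $[2][4][6]$, where $[m]=1+t+\dots+t^{m-1}$. For the pentagon, first discard the positive terms with $|I|=4$. The results, together with the values of $\lambda$, are as follows.

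| diagram | polynomial | $\lambda$ |
|---|---|---|
| $(4,3,3,3)$ | $t^9-t^8-t^7+t^2+t-1$ | $\frac12\bigl(1+\sqrt2+\sqrt{7-2\sqrt2}\bigr)\approx2.228$ |
| $(4,3,4,3)$ | $t^9-t^8-t^7-t^6+t^3+t^2+t-1$ | $1+\sqrt2\approx2.414$ |
| $(4,3,3,3,3)$ | $t^8(t-2)+t^5(t-1)+t^3(2t-1)+3t-4$ | $\approx2.194$ |

The last eigenvalue is the largest root of $(\lambda-\sqrt2)(\lambda^2-2)=\lambda$. All three polynomials are positive for $t\ge2$. For $q=2,3,4$, the number $\sqrt q+1/\sqrt q$ is approximately $2.121$, $2.309$, $2.5$. This gives the stated thresholds. ∎

We end with the example announced in the Introduction. Add two vertices to the pentagon $(4,3,3,3,3)$, and join them to each other and to all old vertices by edges labelled 6. Let $G$ be the closure in $\operatorname{Aut}(X)$ of a Kac–Moody group of this type over $\mathbf F_7$. It is chamber transitive and unimodular [7, §1], and $X$ is summable since $q=|S|$.

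All spherical sets with at least three elements lie in the pentagon. So for $k=3$ condition (a) holds, and the essential sets lie in the pentagon, which is positive. Hence $G$ vanishes in degree 3.

On the other hand, a triangle $(6,6,6)$ is not positive for $q=7$, so $G$ is not Kazhdan. The same triangle violates (a) for $k=2$, and the pentagon violates (a) for $k=4$. Thus $G$ does not vanish in degrees 1, 2 and 4.
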